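\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\inc}{\prec_{+}}
\newcommand{\dec}{\prec_{-}}
\newcommand{\bx}{\operatorname{box}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\Wo}{W_{\mathrm{odd}}}
\newcommand{\We}{W_{\mathrm{even}}}

\title{Thick rollercoasters and a linear bound\\ for L-shaped drawings of binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An L-shaped drawing of a tree on a point set places the vertices at distinct
points and draws each edge as one horizontal and one vertical segment.
Rollercoaster subsequences were introduced to bound the number of points that
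guarantee a planar drawing of this kind. We prove that every $n$-vertex tree
of maximum degree three has a planar L-shaped drawing on every set of $22n$
points with distinct coordinates, and that the drawing can be computed in
$O(n\log n)$ time. The previous bound was $O(n^{1.22})$ [Biedl et al., GD
2017]. Our bound is optimal up to its constant factor, which Kano and Suzuki
conjectured to be one. The main tool is a rollercoaster theorem in which the
points are replaced by sets of arbitrary prescribed sizes.

For maximum degree four, we show that a linear bound is impossible when the
cyclic order of the edges at each vertex is prescribed: some ordered
caterpillars require $\Omega(n^{3/2})$ points. Without prescribed orders, we
show that $O(n)$ random points suffice for every tree of maximum degree four,
which improves the previous $O(n^{1.332})$.
\end{abstract}

\paragraph*{Disclosure of AI assistance.}
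The results and the text of this paper were produced by an AI system, Claude.

\section{Introduction}\label{sec:intro}

Throughout this paper, a \emph{point set} is a finite subset of the plane in
which no two points share an $x$-coordinate or a $y$-coordinate. An
\emph{L-shaped drawing} of a tree on a point set $P$ maps the vertices
injectively to $P$ and represents every edge by a path of one horizontal and
one vertical segment. The drawing is \emph{planar} if two edges meet only in a
common endpoint. Its existence depends only on the horizontal and vertical
orders of the points, so $P$ may be regarded as a permutation.

A tree with such a drawing has maximum degree at most four. For
$\Delta\in\{3,4\}$, let $g_\Delta(n)$ be the least $N$ such that every
$n$-vertex tree of maximum degree at most $\Delta$ has a planar L-shaped
drawing on every set of $N$ points. Clearly $g_\Delta(n)\ge n$, and Kano and
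Suzuki~\cite{KanoS} conjectured that $g_3(n)=n$. Di~Giacomo et
al.~\cite{DiGiacomo} drew every tree of maximum degree four on a monotone
sequence of $n$ points, so the Erd\H{o}s--Szekeres theorem~\cite{ErdosS} gives
$g_4(n)=O(n^2)$. Aichholzer, Hackl and Scheucher~\cite{Aichholzer} lowered the
exponent to $\log_2 3$. Biedl, Chan, Derka, Jain and Lubiw~\cite{BiedlC} then
proved
\[
 g_3(n)=O(n^{1.22})\qquad\text{and}\qquad g_4(n)=O(n^{1.55}),
\]
and a bound of $O(n^{1.142})$ for perfect binary trees. They remarked that
reaching a bound such as $O(n\log n)$ ``will require a breakthrough''.

Rollercoasters come from this problem. A \emph{$k$-rollercoaster} is a
sequence whose maximal monotone contiguous parts have at least $k$ elements
each. Biedl et al.~\cite{BiedlB} showed that any $n\ge8$ distinct numbers have
a $3$-rollercoaster subsequence of length at least $\lceil n/2\rceil$, and
they deduced a linear bound for drawing a special class of caterpillars. Kim
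and Manea~\cite{KimM} recently found the exact guaranteed length for all $k$
and $n$. A rollercoaster, however, carries only a single path of the tree, and
these results did not change the bounds on $g_\Delta(n)$.

Our main goal is to make one rollercoaster carry a whole tree. This determines
the order of growth of $g_3(n)$.

\begin{theorem}\label{thm:main}
Every $n$-vertex tree of maximum degree at most three has a planar L-shaped
drawing on every set of $22n$ points. Hence $g_3(n)=\Theta(n)$.
\end{theorem}

To our knowledge, a linear bound was not known even for perfect binary trees,
or for general binary trees on random point sets. The proof is constructive
and gives an $O(n\log n)$-time algorithm (Theorem~\ref{thm:algorithm}).

\subparagraph*{Proof strategy.}
The methods of~\cite{Aichholzer,BiedlC} draw the subtrees recursively in
disjoint rectangles. They may waste a constant fraction of the points at every
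level of the recursion, and these losses multiply. We instead draw all
branches of the tree side by side, and our losses only add up.

First, we replace the points of a rollercoaster by sets $Q_1,\ldots,Q_m$. We
prove that such a \emph{thick rollercoaster} with any prescribed sizes
$w_1,\ldots,w_m$ exists among any $16\sum_i w_i$ points
(Theorem~\ref{thm:thick}). To find it, we maintain four partial solutions such
that almost every point can extend one of them. Appending two more sets spoils
a number of points proportional to the sizes of these two sets.

A thick rollercoaster defines a corridor that never meets itself. The corridor
crosses each $Q_i$ straight and bends once between $Q_i$ and $Q_{i+1}$. Any
number of parallel L-shaped edges can follow such a bend. We cut the tree into
\emph{pieces} and draw the pieces at depth $i$ in parallel lanes through
$Q_i$. The cut edges use the bends of the corridor.

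A piece must therefore be entered from behind, and all its outgoing edges must
point forwards. If the piece is a path with $d+1$ vertices and at most one
outgoing edge per vertex, then a monotone sequence of $d+1$ points suffices,
and any $d^2+1$ points contain one. We choose these paths to be as short as
possible. The sum of their squared lengths is then linear in $n$.

\subparagraph*{Our results for degree four.}
A tree is \emph{ordered} if the cyclic order of the edges at each vertex is
prescribed, and a drawing must then respect these orders. A
\emph{caterpillar} is a tree whose non-leaf vertices form a path. Biedl et
al.~\cite{BiedlC} introduced the ordered problem and proved an $O(n\log n)$
bound for \emph{top-view} caterpillars, which have one leaf on each side of
the path at every vertex. This is the bound that rollercoasters improved to
$O(n)$~\cite{BiedlB}. Neither bound extends to all ordered caterpillars.

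\begin{theorem}\label{thm:ordered}
For every sufficiently large $n$, there are an ordered $n$-vertex caterpillar
of maximum degree four and a set of $\Omega(n^{3/2})$ points on which it has
no planar L-shaped drawing.
\end{theorem}

The earlier lower bounds for ordered trees give $n$-vertex trees that cannot
be drawn on certain sets of exactly $n$ points~\cite{BiedlC,MutzeS}. We know
of no earlier superlinear bound.

For unordered trees, our method gives a linear bound on most point sets. A
\emph{random point set} is one whose permutation is uniformly random.

\begin{theorem}\label{thm:random}
Let $T$ be an $n$-vertex tree of maximum degree at most four, and let $t\ge1$
be an integer. With probability at least $1-2^{-t}$, the tree $T$ has a planar
L-shaped drawing on a random set of $192tn$ points.
\end{theorem}

For probability $1/2$, the previous bounds were $O(n^{1.332})$ for degree four
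and $O(n\log n(\log\log n)^2)$ for degree three~\cite{Aichholzer,Scheucher}.
We do not improve the worst-case bound on $g_4(n)$.

\subparagraph*{Related work.}
Suk and Zeng~\cite{SukZ} proved a version of the Erd\H{o}s--Szekeres theorem
for sets: among $N>(m-1)^2$ points there are $m$ sets of size $\Omega(N/m^2)$
in monotone position, and this is optimal. Such sets cover only a fraction of
order $1/m$ of the points, whereas a thick rollercoaster covers a constant
fraction. When every set is a single point, our corridor is the
straight-through drawing of a path from~\cite{BiedlC}. The idea of extending
several partial rollercoasters at once is due to Biedl et al.~\cite{BiedlB},
who maintain two. The additive count in our proof was suggested by a lemma of
Kim and Manea~\cite{KimM}, which charges $(k-1)^2$ points for every $k-1$
further points of a rollercoaster.

M\"utze and Scheucher~\cite{MutzeS} showed that $g_4(n)>n$ for several values
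$n\le20$. Linear upper bounds were known for unordered
caterpillars~\cite{DiGiacomo} and, more generally, for trees of bounded
pathwidth~\cite{Scheucher}. They were also known for all trees of maximum
degree four if the edges may cross~\cite{Scheucher} or may have more
bends~\cite{DiGiacomo,Barany}.

\section{Definitions for point sets and trees}\label{sec:definitions}

For point sets $A$ and $B$, write $A\inc B$ if every point of $B$ lies to the
right of and above every point of $A$. Write $A\dec B$ if every point of $B$
lies to the right of and below every point of $A$. We identify a point with
the set containing only that point. A \emph{chain} is a sequence
$p_0\prec_\sigma\cdots\prec_\sigma p_d$ with one sign $\sigma\in\{+,-\}$. By
the Erd\H{o}s--Szekeres theorem~\cite{ErdosS}, any $d^2+1$ points contain a
chain of $d+1$ points.

Let $X(A)$ and $Y(A)$ be the smallest closed intervals containing the
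$x$-coordinates and the $y$-coordinates of $A$, and let
$\bx(A)=X(A)\times Y(A)$. An L-shaped drawing on $A$ lies in $\bx(A)$. Since
all coordinates are distinct, an edge never passes through a third point.

\begin{definition}\label{def:thick}
A \emph{thick rollercoaster} is a sequence $(Q_1,\ldots,Q_m)$ of nonempty
point sets such that
\[
 Q_1\prec_{\sigma_1}Q_2\prec_{\sigma_2}\cdots\prec_{\sigma_{m-1}}Q_m
\]
for signs that satisfy $\sigma_{i-1}=\sigma_i$ for every even $i<m$.
\end{definition}

Thus the direction can change only at sets with odd index. For odd $m\ge3$,
choosing any one point from each set gives a $3$-rollercoaster.

We root every tree at a leaf; the one-vertex tree is rooted at its vertex.
In a tree of maximum degree three or four, each vertex then has at most two or
three children, respectively. A \emph{decomposition} of a rooted tree is a
partition of its vertices into connected subtrees, called \emph{pieces}, such
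that every vertex has at most one child outside its own piece. The \emph{top}
of a piece is its vertex closest to the root.

\begin{definition}\label{def:upward}
An \emph{upward drawing} of a piece $K$ consists of a planar L-shaped drawing
of $K$, an \emph{entry ray} going down from the top of $K$, and an \emph{exit
ray} going up from every vertex of $K$ that has a child outside $K$. Each ray
may meet the edges and the other rays only in its origin. The \emph{cost} of
$K$ is the least $c$ such that $K$ has an upward drawing on every set of $c$
points, or $\infty$ if there is no such $c$.
\end{definition}

Rotating this definition gives drawings in each of the four axis directions.
The direction of a drawing is that of its exit rays. The cost is the same for
all four directions.

We use one particular decomposition. The \emph{rank} $\rho(v)$ of a vertex $v$
is $0$ if $v$ has at most one child. Otherwise it is one more than the second
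largest rank of a child of $v$, where equal ranks are counted separately. For
binary trees, this is the null path length familiar from leftist heaps. At
every vertex that has a child, cut the edge to one child of largest rank. The
resulting components form the \emph{rank decomposition}.

\begin{lemma}\label{lem:ranks}
Let $T$ be a rooted tree with $n$ vertices, and let $n_j$ be the number of its
vertices of rank at least $j$.
\begin{enumerate}
\item We have $n_j\le n/2^j$ for all $j\ge0$.
\item In the rank decomposition, a vertex of rank $0$ has no child in its own
piece. For a vertex of rank $j\ge1$, the largest rank of a child in its own
piece is $j-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex of rank at least $j\ge1$ has two children of rank at least $j-1$.
Different vertices have different children, so $2n_j\le n_{j-1}$. The first
statement follows from $n_0=n$. The second is immediate from the definition of
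the rank.
\end{proof}

\section{A linear bound for $g_3(n)$}\label{sec:linear}

We find thick rollercoasters in Section~\ref{sec:thick} and draw trees along
them in Section~\ref{sec:assembly}. Together, these steps prove the following
reduction, which holds for degree four as well. We apply it to binary trees in
Section~\ref{sec:binary}.

\begin{theorem}\label{thm:reduction}
If a tree has a decomposition whose pieces have total cost $W<\infty$, then it
has a planar L-shaped drawing on every set of $11W$ points.
\end{theorem}

\subsection{Finding a thick rollercoaster}\label{sec:thick}

An \emph{$(\alpha,b)$-ramp} is a pair of point sets $(A,B)$ with $|A|=\alpha$,
$|B|=b$ and $A\prec_\sigma B$ for some sign $\sigma$. It \emph{covers} a point
$p$ if $B\prec_\sigma p$ for the same sign. The points covered by a ramp are
those of an open quadrant. In the next lemma, the number of uncovered points
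does not depend on the size of $R$.

\begin{lemma}\label{lem:cover}
Let $\alpha,b$ be positive integers. Every point set $R$ contains at most four
$(\alpha,b)$-ramps, not necessarily disjoint, that together cover all but at
most $4\alpha+6b-1$ points of $R$.
\end{lemma}
\begin{proof}
We may assume that $|R|\ge2\alpha$. Let $G$ consist of the leftmost $2\alpha$
points. Choose a horizontal line $\ell$ that avoids $R$ and splits $G$ into an
upper half $G\up$ and a lower half $G\dn$. Let $R\up$ and $R\dn$ be the parts
of $R\setminus G$ above and below $\ell$. Then $G\dn\inc R\up$ and
$G\up\dec R\dn$.

We first treat $R\up$. If $|R\up|<\alpha+b$, let $H\up=R\up$ and
$M\up=\emptyset$. Otherwise, let $H\up$ consist of the leftmost $\alpha+b$
points of $R\up$. Split it into its lowest $b$ points $B\up$ and its highest
$\alpha$ points $A\up$, and choose the ramp $(G\dn,B\up)$. Let $M\up$ be the
set of points of $R\up\setminus H\up$ that this ramp does not cover. Each of
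them lies to the right of $H\up$ and below some point of $B\up$, and hence
below all of $A\up$. Therefore
\begin{equation}\label{eq:upper}
 G\dn\inc M\up\qquad\text{and}\qquad A\up\dec M\up.
\end{equation}
We treat $R\dn$ symmetrically. At most one further ramp covers all of $R\dn$
except for a set $H\dn$ of at most $\alpha+b$ points and a set $M\dn$. If
$M\dn$ is nonempty, then there is a set $A\dn\subseteq H\dn$ of $\alpha$
points with
\begin{equation}\label{eq:lower}
 A\dn\inc M\dn\qquad\text{and}\qquad G\up\dec M\dn.
\end{equation}

Since $|G\cup H\up\cup H\dn|\le4\alpha+2b$, it remains to cover all but at
most $4b-1$ points of $M=M\up\cup M\dn$. Suppose that $|M|\ge4b$. Among the
leftmost $4b-1$ points of $M$ there is a set $Z$ of $2b$ points contained in
$M\up$ or in $M\dn$. By~\eqref{eq:upper} or~\eqref{eq:lower}, there are sets
$A,A'\subseteq R$ of $\alpha$ points each with $A\inc Z$ and $A'\dec Z$. Split
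$Z$ into its lower half $Z\dn$ and its upper half $Z\up$, and choose the ramps
$(A,Z\dn)$ and $(A',Z\up)$. Every point to the right of $Z$ lies above all of
$Z\dn$ or below all of $Z\up$, so one of these two ramps covers it. In
particular, they cover all of $M$ except possibly its leftmost $4b-1$ points.
\end{proof}

\begin{theorem}\label{thm:thick}
Let $w_1,\ldots,w_m$ be positive integers, where $m\ge1$, and let $\Wo$ and
$\We$ be the sums of $w_i$ over the odd and the even indices. Every set $P$ of
at least $16\Wo+6\We-12$ points contains a thick rollercoaster
$(Q_1,\ldots,Q_m)$ with $|Q_i|=w_i$ for all $i$.
\end{theorem}
\begin{proof}
For $0\le 2j\le m$, a \emph{$j$-candidate} is a thick rollercoaster
$(Q_1,\ldots,Q_{2j})$ in $P$ with $|Q_i|=w_i$. For $j\ge1$, it \emph{reaches}
the points covered by the ramp $(Q_{2j-1},Q_{2j})$. The empty sequence is the
only $0$-candidate, and it reaches every point. Appending a nonempty set of
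reached points to a candidate gives a thick rollercoaster.

We prove by induction on $j$ that there are at most four $j$-candidates that
together reach all but at most
\[
 \lambda_j=\sum_{i=1}^{j}(16w_{2i-1}+6w_{2i}-13)
\]
points of $P$. This is clear for $j=0$. Suppose that it holds for $j$ and that
$2j+2\le m$. Let $R$ be the set of points of $P$ reached by the chosen
candidates, and assign each point of $R$ to one candidate that reaches it. Put
$a=w_{2j+1}$ and $b=w_{2j+2}$, and apply Lemma~\ref{lem:cover} to $R$ with
$\alpha=4a-3$.

Let $(A,B)$ be one of the resulting ramps. By the pigeonhole principle, $A$
has a subset $A'$ of $a$ points that are assigned to the same candidate.
Append $A'$ and then $B$ to this candidate. Definition~\ref{def:thick} imposes
no condition on the signs at the odd index $2j+1$, so the result is a
$(j+1)$-candidate. It reaches every point covered by $(A,B)$. We thus obtain
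at most four $(j+1)$-candidates, and together they miss at most
$4\alpha+6b-1=16a+6b-13$ points of $R$. This completes the induction.

If $m=2j$, then $\lambda_j\le16\Wo+6\We-13<|P|$. Some point is therefore
reached, so a $j$-candidate exists. If $m=2j+1$, then at least
$|P|-\lambda_j\ge16w_m-12\ge4w_m-3$ points are reached. One candidate reaches
$w_m$ of them, and we append these points as $Q_m$.
\end{proof}

\subsection{Drawing a tree along a thick rollercoaster}\label{sec:assembly}

Fix a decomposition of a tree $T$ and a number $s\in\{1,2\}$. The piece that
contains the root has \emph{level} $s$. Any other piece has level $i+1$ if the
parent of its top lies in a piece of level $i$. Let $m$ be the largest level.
The option $s=2$ serves only to improve the constant factor.

Let $(Q_1,\ldots,Q_m)$ be a thick rollercoaster with signs $\sigma_i$. We
assign a direction $d_i$ to each $Q_i$. For odd $i$, the direction is right.
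For even $i$, it is up if $\sigma_{i-1}=+$ and down otherwise. A \emph{layout}
of level $i$ consists of drawings in direction $d_i$ of all pieces of level
$i$, on subsets of $Q_i$ that are pairwise separated by lines parallel to
$d_i$. Thus every piece lies in its own lane together with its rays, and
different pieces of a layout do not meet.

For $1\le i<m$, define the \emph{corner}
\[
 C_i=\begin{cases}
 X(Q_{i+1})\times Y(Q_i),& i\text{ odd},\\
 X(Q_i)\times Y(Q_{i+1}),& i\text{ even}.
 \end{cases}
\]
The corner $C_i$ lies strictly ahead of $\bx(Q_i)$ in direction $d_i$, and
strictly behind $\bx(Q_{i+1})$ with respect to $d_{i+1}$. For even $i$, the
first assertion uses $\sigma_i=\sigma_{i-1}$. Consequently, every exit ray of
level $i$ crosses every entry ray of level $i+1$, and it does so in $C_i$.

Number these entry rays in the order in which an exit ray crosses them, and
number the exit rays in the order in which an entry ray crosses them. Here
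every ray is traversed from its origin. We call the layouts of levels $i$ and
$i+1$ \emph{compatible} if, for every $t$, the origin of the $t$th exit ray is
the parent of the origin of the $t$th entry ray. Each piece has exactly one
entry ray. Hence, once level $i$ is drawn, compatibility only prescribes the
order of the lanes of level $i+1$. See Figure~\ref{fig:levels}.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=.85cm,y=.75cm,every node/.style={font=\small}]
 \fill[blue!10] (.2,.2) rectangle (1.6,1.5);
 \fill[blue!10] (2.5,2) rectangle (5.1,3.5);
 \fill[blue!10] (6,3.9) rectangle (8,5.6);
 \draw[gray,dashed] (2.5,.2) rectangle (5.1,1.5);
 \draw[gray,dashed] (2.5,3.9) rectangle (5.1,5.6);
 \draw (-.5,.5)--(.5,.5);
 \draw (1.3,1.2)-|(2.8,2.3);
 \draw (.5,.5)-|(4.8,2.5);
 \draw (4.8,2.5)|-(7.2,4.15);
 \draw (4.2,3.2)|-(6.3,4.55);
 \draw (3.5,3)|-(7.7,4.95);
 \draw (2.8,2.3)|-(6.8,5.35);
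 \draw[ultra thick,blue!70!black] (.5,.5)|-(1.3,1.2);
 \draw[ultra thick,blue!70!black] (2.8,2.3)-|(3.5,3);
 \draw[ultra thick,blue!70!black] (4.8,2.5)-|(4.2,3.2);
 \foreach \x/\y in {.5/.5,1.3/1.2,2.8/2.3,3.5/3,4.8/2.5,4.2/3.2,
   7.2/4.15,6.3/4.55,7.7/4.95,6.8/5.35}{\fill (\x,\y) circle[radius=2.2pt];}
 \node[above] at (.9,1.5) {$Q_i$};
 \node[right] at (5.1,2.75) {$Q_{i+1}$};
 \node[right] at (8,4.75) {$Q_{i+2}$};
 \node[right] at (5.1,.85) {$C_i$};
 \node[left] at (2.5,4.75) {$C_{i+1}$};
\end{tikzpicture}
\caption{Compatible layouts of three consecutive levels, for odd $i$. Thick
edges belong to pieces. Thin edges join different levels and bend in the
corners. Unused points are not shown.}
\label{fig:levels}
\end{figure}

\begin{lemma}\label{lem:assembly}
If every level has a layout and the layouts of consecutive levels are
compatible, then $T$ has a planar L-shaped drawing on
$Q_1\cup\cdots\cup Q_m$.
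\end{lemma}
\begin{proof}
Delete the entry ray of the root. For all $i$ and $t$, cut off the $t$th exit
ray of level $i$ and the $t$th entry ray of level $i+1$ at their crossing. By
compatibility, the two remaining segments form an L-shaped edge from a vertex
to its child. Every edge between two pieces is drawn in this way. We must show
that different levels meet only in the bends of these edges.

Let $\Gamma_i$ be the smallest axis-parallel rectangle containing $Q_i$ and
those of $C_{i-1},C_i$ that are defined. It contains level $i$, including its
shortened rays. For even $i$, the $x$-range of $\Gamma_i$ is $X(Q_i)$. For odd
$i$, its $y$-range is $Y(Q_i)$ and its $x$-range is
$X(Q_{i-1}\cup Q_i\cup Q_{i+1})$, where undefined sets are omitted.

Consider levels $i$ and $j\ge i+2$. The $x$-ranges of $\Gamma_i$ and
$\Gamma_j$ are disjoint unless $i$ is odd and $j=i+2$. In that case
$\sigma_i=\sigma_{i+1}$, so their $y$-ranges $Y(Q_i)$ and $Y(Q_{i+2})$ are
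disjoint. Hence these levels do not meet.

For consecutive levels, we have $\Gamma_i\cap\Gamma_{i+1}\subseteq C_i$. By
the position of $C_i$, level $i$ meets it only in exit rays, and level $i+1$
meets it only in entry rays. After shortening, the $t$th exit ray can meet the
$u$th entry ray only if $u\le t$. Symmetrically, it can do so only if
$t\le u$. Thus $t=u$, and the common point is the intended bend.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $w_i$ be the total cost of the pieces of level $i$. If $s=2$, put $w_1=1$.
Let $W'$ be the total cost of the pieces whose level has the parity of $s$,
and let $W''=W-W'$. These two numbers do not depend on $s$.
Theorem~\ref{thm:thick} requires $16W'+6W''-12$ points for $s=1$, and
$16(W''+1)+6W'-12$ points for $s=2$. The two requirements sum to $22W-8$. For
one choice of $s$, any $11W$ points therefore contain a thick rollercoaster
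with $|Q_i|=w_i$ for all $i$.

We draw the levels in increasing order. Level $s$ has a single piece. At each
later level $i$, list the pieces in the order prescribed by compatibility. Cut
$Q_i$ by lines parallel to $d_i$ into consecutive groups whose sizes are the
costs of these pieces. By Definition~\ref{def:upward}, each piece has a
drawing in direction $d_i$ on its group. Lemma~\ref{lem:assembly} now applies.
\end{proof}

\subsection{The cost of a binary tree}\label{sec:binary}

Let $T$ have maximum degree at most three, and take its rank decomposition.
Each vertex has at most one child in its own piece. By Lemma~\ref{lem:ranks},
a piece whose top has rank $d$ is therefore a path $v_0,\ldots,v_d$ with
$\rho(v_j)=d-j$.

\begin{lemma}\label{lem:path}
Such a piece has cost at most $d^2+1$.
\end{lemma}
\begin{proof}
Any $d^2+1$ points contain a chain of $d+1$ points. Reflection in a vertical
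line preserves upward drawings, so we may assume that the chain is
$p_0\inc\cdots\inc p_d$. Place $v_j$ at $p_j$. Draw each edge $v_jv_{j+1}$
first to the right and then up. The edges form a rising staircase. Its highest
point on the vertical line through $p_j$ is $p_j$, and it has no point below
$p_0$. Hence we can add an upward ray at every $p_j$ and a downward ray at
$p_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $d^2+1=1+\sum_{j=1}^d(2j-1)$. Thus the cost of a piece is paid for if
its vertex of rank $0$ pays $1$ and its vertex of rank $j\ge1$ pays $2j-1$. By
Lemma~\ref{lem:ranks}, the total cost is at most
\[
 \sum_{v}\max\{1,\,2\rho(v)-1\}
 =n+2\sum_{j\ge2}n_j
 \le n+2\sum_{j\ge2}\frac{n}{2^j}=2n.
\]
Theorem~\ref{thm:reduction} gives a planar L-shaped drawing on any $22n$
points.
\end{proof}

\section{An algorithm for computing the drawing}\label{sec:algorithm}

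\begin{theorem}\label{thm:algorithm}
Given an $n$-vertex tree of maximum degree at most three and a set $P$ of
$22n$ points, we can compute a planar L-shaped drawing of the tree on $P$ in
$O(n\log n)$ time, using only comparisons between coordinates.
\end{theorem}
\begin{proof}
The ranks, pieces and levels take $O(n)$ time. We use the bound $d^2+1$ in
place of the exact cost of a piece, so $\sum_i w_i\le2n+1$.

Build a range tree with fractional cascading~\cite[Chapter~5]{deBerg} on $P$,
whose main tree is ordered by $y$-coordinate and whose associated lists are
ordered by $x$-coordinate. This takes $O(n\log n)$ time. The structure finds
the leftmost point in a range $(x_0,\infty)\times(y_1,y_2)$ in $O(\log n)$
time, by locating the successor of $x_0$ in each of $O(\log n)$ lists.

In the proof of Theorem~\ref{thm:thick}, we represent the set $R$ by the at
most four quadrants that define it; initially $R=P$. Lemma~\ref{lem:cover}
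only asks for leftmost points of the sets $R$, $R\up$, $R\dn$ and $M$. Each of
these is the intersection of $P$ with a union of constantly many ranges of the
above form. We can thus list its points from left to right in $O(\log n)$ time
per point. One induction step lists and sorts $O(w_{2j+1}+w_{2j+2})$ points. A
new candidate is stored as its last two sets and a pointer to the candidate it
extends. For odd $m$, the last set is found by listing $4w_m-3$ points of $R$.
Hence the thick rollercoaster takes $O(n\log n)$ time in total.

Finally, we sort each $Q_i$ to cut it into groups, and we find a longest chain
in each group by patience sorting~\cite{AldousD}. Sorting the exit rays gives
the order of the next level. These steps also take $O(n\log n)$ time in total.
\end{proof}

\section{Trees of maximum degree four}\label{sec:four}

\subsection{A lower bound for ordered caterpillars}\label{sec:ordered}

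We use the layered permutations that are extremal for long
rollercoasters~\cite{BiedlB,KimM}. Up to reflection, they are staircase point
sets in the sense of~\cite{MutzeS}. For positive integers $h$ and $b$, let
\[
 R(h,b)=\{((t-1)b+j,\;tb+1-j):1\le t\le h,\ 1\le j\le b\}.
\]
The points with a fixed $t$ form the $t$th \emph{block}. It is a decreasing
chain inside the square $S_t=[(t-1)b+\frac12,\,tb+\frac12]^2$, and later
blocks lie to the right of and above earlier ones. Reflection in the line
$y=x$ maps $R(h,b)$ to itself.

Call a planar L-shaped drawing of a path a \emph{zigzag} if it turns by a
right angle at every inner vertex, alternately to the left and to the right.
There is no condition on the turns at the bends of the edges. We show that a
zigzag uses few points of $R(h,b)$ when $b$ is much larger than $h$.

The \emph{rotation} of a directed axis-parallel polygonal curve is its number
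of left turns minus its number of right turns. A simple closed curve of this
kind has rotation $4$ or $-4$.

\begin{lemma}\label{lem:rotation}
Let a simple axis-parallel polygonal curve start on a horizontal side of an
axis-parallel square and end on a vertical side. If the rest of the curve lies
in the interior of the square, then its rotation is $1$ or $-1$.
\end{lemma}
\begin{proof}
A reflection only changes the sign of the rotation $r$. We may therefore
assume that the curve goes from the bottom side to the right side. We can
complete it to a simple closed curve outside the square in two ways: clockwise
with three right turns, or anticlockwise with five left turns. Thus both $r-3$
and $r+5$ belong to $\{4,-4\}$, which gives $r=-1$.
\end{proof}

\begin{proposition}\label{prop:zigzag}
For $h\ge2$, a zigzag on $R(h,b)$ has at most $2b+6h^2$ vertices.
\end{proposition}
\begin{proof}
Direct the path. It turns at every bend and at every inner vertex, so either
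all edges start horizontally or all start vertically. After a reflection in
$y=x$ if necessary, all edges start horizontally. An edge within a block then
goes right and down, or left and up. In both cases it turns right at its bend.

A \emph{visit} is a maximal subpath whose vertices lie in one block. The first
and the last visit contain at most $2b$ vertices together. We call the other
visits \emph{inner}. Consider an inner visit with $k$ vertices in block $t$.
The path enters $S_t$ along a vertical segment that leads to the first vertex
of the visit. It stays inside $S_t$ up to the last vertex of the visit, and
then leaves along a horizontal segment. By Lemma~\ref{lem:rotation}, this part
of the drawing has rotation $r\in\{1,-1\}$. The turns at its $k$ vertices
alternate and contribute at most $1$ to $r$. Its $k-1$ bends contribute $-1$
each. Hence
\[
 r\le 2-k.
\]
The path enters $S_t$ upwards if it comes from an earlier block, and downwards
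otherwise. It leaves to the right if it continues to a later block, and to the
left otherwise.

\textbf{Case 1:} $r=-1$. We call the visit a \emph{passage}. We have $k\le3$.
The path enters upwards and leaves to the right, or enters downwards and
leaves to the left. Thus $t$ lies strictly between the block indices of the
previous visit and the next visit. In particular, $1<t<h$.

\textbf{Case 2:} $r=1$. We call the visit a \emph{reversal}. We have $k=1$.
The two segments at this vertex reach the bottom and left sides of $S_t$, or
they reach the top and right sides. Suppose that $p\dec p'$ are reversals of
the same kind in one block. For the first kind, the segment below $p$ crosses
the segment to the left of $p'$. For the second kind, the segment to the right
of $p$ crosses the segment above $p'$. Both contradict planarity, so each
block contains at most two reversals.

There are therefore at most $2h$ reversals. They divide the other inner visits
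into at most $2h+1$ groups of consecutive passages. The block index is
strictly monotone within a group, so a group has at most $h-2$ passages. The
number of vertices is at most
\[
 2b+2h+3(2h+1)(h-2)\le2b+6h^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
Let $m=\lfloor(n-2)/3\rfloor$, and assume that $m\ge72$. Take a path
$v_0,\ldots,v_{m+1}$ and attach two leaves to each of $v_1,\ldots,v_m$. Put
both leaves of $v_i$ on the left side of the path if $i$ is odd, and both on
the right side if $i$ is even. This ordered caterpillar has $3m+2$ vertices.
Extend the path beyond $v_0$ by at most two vertices to obtain exactly $n$.

In a planar L-shaped drawing, the four edges at $v_i$, for $1\le i\le m$, use
all four axis directions. The two path edges are consecutive in the cyclic
order, so the path turns by a right angle at $v_i$, away from the side of the
leaves. Hence $v_0,\ldots,v_{m+1}$ is drawn as a zigzag. Let
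$b=\lfloor m/3\rfloor$ and $h=\lfloor\sqrt{m/18}\rfloor\ge2$. Then
$2b+6h^2\le m$, so Proposition~\ref{prop:zigzag} rules out a drawing on
$R(h,b)$. This set has $hb=\Omega(n^{3/2})$ points.
\end{proof}

\subsection{A linear bound for random point sets}\label{sec:random}

Let $T$ be an unordered tree of maximum degree at most four. Take its rank
decomposition, with levels numbered from $s=1$. Each vertex has at most two
children in its own piece. Designate them arbitrarily as left and right
children. The \emph{in-order} of a piece lists the left subtree, then the top,
and then the right subtree, where the subtrees are listed recursively.

\begin{lemma}\label{lem:heap}
Place the vertices of a piece from left to right in in-order, so that each
child is above its parent. This placement extends to an upward drawing.
\end{lemma}
\begin{proof}
We construct, by induction on the size of the subtree, a drawing with an entry
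ray at its top $r$ and an upward ray at every vertex. The at most two subtrees
of $r$ have such drawings. They lie in vertical strips on opposite sides of
$r$, and only their entry rays reach down to the horizontal line through $r$.
Cut off these entry rays at that line and join their ends to $r$ horizontally.
The vertical line through $r$ avoids both strips and supplies the two rays at
$r$. At the end, delete the upward rays that are not needed.
\end{proof}

Let $c_i$ be the sum of $(\rho(v)+1)(\rho(v)+2)$ over the vertices $v$ in the
pieces of level $i$. Since $(\rho+1)(\rho+2)=\sum_{j=0}^{\rho}2(j+1)$,
Lemma~\ref{lem:ranks} gives
\begin{equation}\label{eq:random-cost}
 \sum_i c_i=\sum_{j\ge0}2(j+1)n_j\le2n\sum_{j\ge0}\frac{j+1}{2^j}=8n.
\end{equation}

\begin{lemma}\label{lem:random-level}
Fix a direction and an order of the pieces of level $i$. With probability at
least $1/2$, a random set of $2c_i$ points carries a layout of level $i$ with
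this direction and this order of the lanes.
\end{lemma}
\begin{proof}
Rotation by a right angle preserves the uniform distribution on permutations,
so we may assume that the direction is up. Consider points $(j,y_j)$ for
$j\ge1$, where the $y_j$ are independent and uniform in $(0,1)$. List the
pieces in the given order and the vertices of each piece in in-order. Read the
points from left to right, and place each vertex $v$ in turn at the next point
whose height lies in the interval
\[
 \Bigl(\frac1{\rho(v)+2},\ \frac1{\rho(v)+1}\Bigr).
\]
Within a piece, a child has smaller rank than its parent and is therefore
placed higher. By Lemma~\ref{lem:heap}, we obtain a layout. The expected
number of points read is $c_i$. By Markov's inequality, the first $2c_i$
points suffice with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Consider points $(j,y_j)$ for $j\ge1$, where the $y_j$ are independent and
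uniform in $(0,3)$. The \emph{band} of level $i$ is $(0,1)$ for
$i\equiv1\pmod4$, $(1,2)$ for even $i$, and $(2,3)$ for $i\equiv3\pmod4$. Any
nonempty sets $Q_1,Q_2,\ldots$ that follow each other from left to right and
have their heights in these bands form a thick rollercoaster with signs
$+,+,-,-,+,+,\ldots$. In particular, the directions $d_i$ are known in
advance, and the layout of one level determines the order of the lanes that
the next level needs.

We read the points from left to right and draw the levels in increasing order.
An \emph{attempt} for level $i$ reads new points until $2c_i$ of them lie in
the band of level $i$. It succeeds if these $2c_i$ points carry a layout with
the required direction and order. In that case they become $Q_i$, and
otherwise we make another attempt.

Conditioned on all earlier attempts, an attempt reads $6c_i$ points in
expectation, and the collected points form a random point set. By
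Lemma~\ref{lem:random-level}, the $k$th attempt for level $i$ takes place with
probability at most $2^{1-k}$. Level $i$ therefore consumes at most $12c_i$
points in expectation. By~\eqref{eq:random-cost}, all levels together consume
at most $96n$ points in expectation. Markov's inequality and
Lemma~\ref{lem:assembly} show that the first $192n$ points carry a drawing of
$T$ with probability at least $1/2$. The first $192tn$ points consist of $t$
independent groups of this size, which proves the theorem.
\end{proof}

\section{Further questions}\label{sec:conclusion}

The main remaining question is whether $g_4(n)=O(n)$. By
Theorem~\ref{thm:reduction}, it would suffice to find decompositions of linear
total cost. The difficulty is visible in perfect ternary trees. Their pieces
must keep two children of every inner vertex, so a piece whose top has height
$j$ has at least $2^j$ vertices, and the Erd\H{o}s--Szekeres theorem is too
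expensive. For degree three, the exact conjecture $g_3(n)=n$ remains open. For
ordered trees, we do not know whether a linear bound holds for degree three,
or whether the exponent $3/2$ of Theorem~\ref{thm:ordered} is optimal for
degree four.

\end{document}
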